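# The Shape of Wedding Cakes under Random Nucleation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The model of concentric islands for mound growth with strong step edge barriers is analyzed with nucleation on the top terrace treated as a random process, and with collisions between steps included. We prove that the layer coverages converge to the solution of a one-phase Stefan problem in which nucleation supplies the latent heat. A mound grown on a flat substrate takes the form of a truncated error function. Its plateau is strictly wider than the deterministic nucleation rule predicts, and a sharp threshold separates mound growth from layer-by-layer growth.

## 1 Introduction

When a crystal grows from a beam and its adatoms cannot easily cross descending steps, each first layer island develops into a stack of islands known as a *wedding cake*. The process is governed by the deposition rate $F$ and the rate $D'$ at which an atom at a step edge descends. For $D'=0$ the heights follow a Poisson distribution, and the mound has the pointed shape of an inverse error function [4,5]. Real mounds, such as those on Pt(111) [6], end in a plateau, because a new layer starts only when two atoms meet on the top terrace. For strong barriers this happens on a terrace of radius $R$ at the rate $\pi^2F^2R^5/2D'$ [3].

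A theory of the plateau was given by Krug and Kuhn [2], and is presented in Section 3.2 of Krug's lectures [1]. It replaces random nucleation by a deterministic rule: a new layer appears when the probability that none has yet appeared falls to $1/2$. Numerical integration and a scaling ansatz then give an error function profile cut off at a coverage $\theta_c$, and a surface width $W$ with

$$W^2\approx(1-\theta_c)Ft,\qquad \theta_c=(R_c/R_0)^2,\qquad R_c=\Big(\frac{7\ln2}{\pi^2}\Big)^{1/5}\Big(\frac{D'}{F}\Big)^{1/5}. \tag{1}$$

Here $R_0$ is the radius of the base. This theory is used to extract step edge barriers from measured shapes, and it underlies later work on spiral mounds [10]. Random nucleation was treated by Krug, Politi and Michely [3], but for a top terrace on a base of fixed size, decoupled from the mound. To our knowledge, convergence to a limit shape has not been proved for either rule. The lectures [1] also leave open how nucleation should enter a continuum description.

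It is not obvious that the deterministic picture survives randomness. Independent delays could displace the top by $\sqrt{Ft}$ layers, which is the height of the whole mound. Moreover, a late nucleation event lets the top terrace overrun arbitrarily many steps below it.

Here we treat the coupled random model. We show that it has a deterministic limit shape, derive the free boundary problem for a mound of general profile, and locate the transition to layer-by-layer growth. Equation (1) is proved for the deterministic rule. For random nucleation its form is correct, but its value of $R_c$ is too small. We characterize the correct prefactor by a variational principle and bound it on both sides, without obtaining it in closed form. Mass exchange between mounds, and hence coarsening, lies outside the model.

Section 2 defines the model and states the results. Section 3 introduces the stationary objects that determine the plateau. The continuum limit is proved in Section 4 and applied to a flat substrate in Section 5. Several tools are borrowed: ordering by tail sums from work on particle systems with free boundaries [11], the Krylov–Bogolyubov averaging argument, the perturbed test function method of Evans [12], and path counting as in Lipschitz percolation [13].

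## 2 Wedding cakes with random nucleation

### 2.1 The model

From now on, time $t$ is measured in deposited monolayers and areas in units of $\pi R_0^2$. The coverage $\theta_n(t)$ of layer $n$ is nonincreasing in $n$. It equals 1 for all sufficiently negative $n$ and vanishes above the top layer $N(t)$.

An atom landing on a vicinal terrace joins the ascending step, while an atom landing on the top terrace descends. If a step has caught up with the step below and cannot advance, the atoms reaching it move on to that lower step. Writing $r_n$ for the flux from step $n$ to step $n-1$, we have

$$\dot\theta_n=\theta_{n-1}-\theta_n+r_{n+1}-r_n\quad(n\le N),\qquad r_{N+1}=\theta_N. \tag{2}$$

For $n\le N$ we require $r_n\ge0$, with $r_n=0$ whenever $\theta_n<\theta_{n-1}$. For $n>N+1$ we put $r_n=0$. As long as no steps collide, these are the equations of [1,2].

Between nucleation events, (2) is a finite linear system reflected at the boundary of the convex set of ordered coverages. Such a system has a unique locally Lipschitz solution, whose velocity is almost everywhere the projection of the vector field onto the tangent cone [14, Ch. III]. The projection acts separately on each group of layers with equal coverage. In a group that does not contain the top layer, only the lowest member has nonzero free velocity, and nothing is changed. In the top group, the projection replaces velocities by averages. Hence all coverages increase weakly with time, and mass is conserved.

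Let $T_n$ be the time at which layer $n$ appears, with zero coverage. Then $T_{n+1}$ is the first time $t$ at which

$$\int_{T_n}^t\omega(\theta_n(s))\,ds=\xi_n\quad\text{or}\quad\theta_n(t)=1,\qquad\text{where }\ \omega(\theta)=\kappa\theta^p. \tag{3}$$

The second alternative covers the completion of the top layer. The surface is then flat, and the next layer starts at once, just as the first one does.

The thresholds $\xi_n>0$ are independent and identically distributed, with $\mathbb Ee^{c\xi}<\infty$ for some $c>0$. *Random nucleation* at rate $\omega$ corresponds to exponential thresholds of mean 1. The rule of [1,2] corresponds to $\xi\equiv\ln2$. For stable dimers,
$$p=5/2,\qquad\kappa=\pi^2FR_0^5/2D'.$$
We allow any $p>0$, since larger critical nuclei give other powers [3,8,9].

Let $h$ be the height at a uniformly chosen point, so that $h=n$ has weight $\theta_n-\theta_{n+1}$. Spatial averages are written $\langle\cdot\rangle$, and $\mathbb E$ averages over the thresholds. Initial states are deterministic, have $\langle h\rangle=0$, and have a fresh nucleus on top. Then $\langle h\rangle=t$ and $W^2=\langle(h-t)^2\rangle$. Since $N(t)\ge t$, we have $T_n\le n$ for $n\ge N(0)$. The *flat substrate* is the state $h\equiv0$, $N(0)=1$.

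### 2.2 The limit shape

**Theorem 1.** *There is a number $0<a_*<\infty$, equal to $\kappa^{-1/p}$ times a constant that depends only on $p$ and the law of $\xi$, with the following properties. Put $\theta_*=\min(a_*,1)$ and start from the flat substrate.*

*(a) $W^2(t)/t\to1-\theta_*$ in mean.*

*(b) If $a_*<1$, then in probability $(N(t)-t)/\sqrt t\to s_*$, and for every $s<s_*$*

$$\theta_{\lfloor t+s\sqrt t\rfloor}(t)\to\Phi(s)=1-(1-\theta_*)\frac{1+\operatorname{erf}(s/\sqrt2)}{1+\operatorname{erf}(s_*/\sqrt2)}. \tag{4}$$

*Here $s_*$ is the positive root of*

$$\sqrt{\pi/2}\;s_*e^{s_*^2/2}\big[1+\operatorname{erf}(s_*/\sqrt2)\big]=(1-\theta_*)/\theta_*. \tag{5}$$

*(c) If $a_*>1$, the surface returns to a perfectly flat state infinitely often, at independent intervals of finite mean.*

*(d) We have*

$$a_*\ge a_0:=\big((p+1)\,\mathbb E\xi/\kappa\big)^{1/p}, \tag{6}$$

*with equality if and only if $\xi$ is constant. For random nucleation, $a_*\le6(128/\kappa)^{1/p}$.*

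The profile (4) is Neumann's similarity solution of the Stefan problem

$$\theta_\tau=\tfrac12\theta_{xx}\ \ (x<\zeta(\tau)),\qquad\theta(\zeta,\tau)=\theta_*,\qquad\theta_*\dot\zeta=-\tfrac12\theta_x(\zeta,\tau), \tag{7}$$

with $\theta=0$ for $x>\zeta$. The bulk equation is the continuum equation of [1, Sect. 3.3], written for the coverage as a function of height. The two conditions at $\zeta$ are the contribution of nucleation.

It is convenient to write (7) in terms of $u(x,\tau)=\int_x^\infty\theta$. By a *solution* we mean a continuous function $u\ge(-x)_+$ on $\mathbb R\times[0,\infty)$, convex in $x$, such that

- **(U1)** $u_\tau=\frac12u_{xx}$ and $-u_x>\theta_*$ wherever $u>0$ and $\tau>0$;
- **(U2)** $2\int(u-(-x)_+)\,dx=w^2+(1-\theta_*)\tau$ for some finite $w$.

Classical solutions of (7) that decrease from 1 to $\theta_*$, with zero mean height and finite variance, have these properties. In particular, (U2) holds because $u_{xx}$ has integral $1-\theta_*$ over $x<\zeta$. The microscopic counterpart of $u$ on the vertical scale $L$ is

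$$u_L(x,\tau)=L^{-1}\big\langle(h-L^2\tau-Lx)_+\big\rangle\quad\text{at time }t=L^2\tau. \tag{8}$$

**Theorem 2.** *Suppose that $a_*<1$, and let $u$ be a solution. Consider initial states with $N(0)=o(L^2)$ and $\int|u_L(x,0)-u(x,0)|\,dx\to0$ as $L\to\infty$. Then for every $\tau>0$*
$$\mathbb E\int|u_L(x,\tau)-u(x,\tau)|\,dx\to0.$$
*The coverage of layer $\lfloor L^2\tau+Lx\rfloor$ converges in probability to $-u_x(x,\tau)$ wherever this derivative exists.*

### 2.3 Tail sums and comparison

The coverages do not obey a comparison principle, because an early nucleation event slows down the layer below. The tail sums
$$S_n=\sum_{k\ge n}\theta_k=\langle(h-n+1)_+\rangle$$
do. They are convex in $n$, and summing (2) gives

$$\dot S_n=S_{n-1}-S_n-r_n,\qquad0\le\dot S_n\le1. \tag{9}$$

For very negative $j$ we have $S_j=t-j+1$ and $2\sum_{n>j}S_n=W^2+(t-j)(t-j+1)$. Differentiating with the help of (9) yields the exact relation

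$$\frac{dW^2}{dt}=1-2\Gamma,\qquad\Gamma=\sum_nr_n\ge0. \tag{10}$$

A *stack* consists of times $0=t_0<t_1<\dots\to\infty$ and locally Lipschitz functions $V_n(t)\ge0$, for $n\in\mathbb Z$ and $t\ge0$, such that

- **(S1)** $V_n$ is convex in $n$, and $V_n(t)=0$ for $n\ge0$, $t\le t_n$;
- **(S2)** $\dot V_n\le V_{n-1}-V_n$ almost everywhere.

Its *coverages* are $v_n=V_n-V_{n+1}$. The stack is *admissible* if also

- **(S3)** $\int_{t_n}^{t_{n+1}}\omega(V_n)\,dt\ge\xi_n$ for all $n\ge0$.

Condition (S2) is equivalent to
$$V_n(t')\le e^{t-t'}V_n(t)+\int_t^{t'}e^{s-t'}V_{n-1}(s)\,ds\qquad(t\le t'),$$
and is therefore preserved by suprema and limits.

**Lemma 1.** *Label the layers of the mound so that $N(0)\ge0$. Let $V$ be a stack with $v_n\le1$ which satisfies (S3), with the thresholds of the mound, for $n\ge N(0)$. If $V_n\le S_n$ for all $n$ at time 0, the same holds at all times.*

*Proof.* For very negative $n$ we have $\dot V_n\le1=\dot S_n$, so only finitely many layers matter in a bounded time interval.

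Suppose that $t_k\ge T_k$ for $N(0)\le k\le m$, which is true for $m=N(0)$. Up to time $\min(t_{m+1},T_{m+1})$, both $V_n$ and $S_n$ vanish for $n>N(t)$. Put $\Delta(t)=\max_n(V_n-S_n)$. At a time when $\Delta>0$, let $n\le N$ be the largest maximizer.

If $\theta_{n-1}=\theta_n$, then $V-S$ is convex at $n$. As it decreases strictly from $n$ to $n+1$, it would be larger at $n-1$ than at $n$. Hence $\theta_n<\theta_{n-1}$ and $r_n=0$. At almost every such time, therefore,
$$\dot\Delta=\dot V_n-\dot S_n\le(V-S)_{n-1}-(V-S)_n\le0.$$
It follows that $V\le S$ up to time $\min(t_{m+1},T_{m+1})$.

If $t_{m+1}<T_{m+1}$, then (S3) gives $\int_{T_m}^{t_{m+1}}\omega(\theta_m)\,dt\ge\xi_m$, contrary to (3). This completes the induction. ∎

## 3 Stationary stacks

### 3.1 The plateau coverage

Consider a random stack defined together with a sequence of independent thresholds of the given law. We call it *stationary* if

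- the $V_n$ are nondecreasing in time, and the coverages are bounded by a constant;
- $V_0(t_1)>0$ and $\mathbb Et_1\le1$;
- the joint law is invariant under the shift

$$(V_n(t),\,t_n,\,\xi_n)\mapsto(V_{n+1}(t+t_1),\,t_{n+1}-t_1,\,\xi_{n+1}). \tag{11}$$

The stack may depend on future thresholds, since Lemma 1 holds for each realization.

The *slope* $a=\lim_{n\to-\infty}v_n(t)=\lim_{n\to-\infty}V_n(t)/|n|$ is positive. It does not depend on $t$, because the $V_n$ are uniformly Lipschitz. It is therefore measurable with respect to the σ-field $\mathcal I$ of shift invariant events. We define

$$a_*=\inf\{c:\ \text{there is an admissible stationary stack with }a\le c\text{ a.s.}\}. \tag{12}$$

Multiplying such a stack by $c/a$ makes its slope equal to $c$. Multiplying by a constant $\lambda$ turns a stack admissible for $\kappa$ into one admissible for $\lambda^{-p}\kappa$. Hence $a_*\propto\kappa^{-1/p}$.

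**Lemma 2.** *Take a sequence of random stacks, nondecreasing in time and with a common bound on the coverages. Suppose that*

- *$\limsup\mathbb E(t_{n+1}-t_n)\le1$ for each $n$;*
- *the shift changes their laws by an amount tending to zero in total variation;*
- *every layer satisfies either (S3) or $V_n(t_{n+1})=1$.*

*Then a subsequence converges in law to a stationary stack satisfying the same alternative.*

*Proof.* Use convergence of each $t_n$ and $\xi_n$, and locally uniform convergence of each $V_n$. The $V_n$ are uniformly Lipschitz in $n$ and $t$ with $V_0(0)=0$, so the laws are tight. The shift is continuous. Conditions (S1), (S2), (S3) and $V_n(t_{n+1})=1$ are closed. Either alternative forces $t_1>0$ and $V_0(t_1)>0$ in the limit, and Fatou's lemma gives $\mathbb Et_1\le1$. ∎

In particular, the infimum in (12) is attained whenever it is finite.

### 3.2 Mass balance

For $0<x<a$ put
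$$B(x,t)=\min_n\,(xn+V_{n+1}(t)).$$
This is the mass within the central area $x$ of the stack. The largest minimizer is the layer with the smallest coverage that is at least $x$. Call this coverage $v^+(x,t)$.

Let $t_k<t<t_{k+1}$. If $V_k\ge x$, the minimizer is $k$ and $\partial_tB=0$. Otherwise (S2) gives $\partial_tB\le v^+\le a$.

Take $x=qa$ with $0<q<1$. The sequence $B(x,t_k)-xk$ is stationary, so $B(x,t_k)/k\to x$ in probability. Birkhoff's ergodic theorem now gives

$$x\le\mathbb E\Big(\int_0^{t_1}v^+(x,t)\,\mathbf 1\{V_0(t)<x\}\,dt\ \Big|\ \mathcal I\Big). \tag{13}$$

Letting $q\to1$ yields $\mathbb E(t_1|\mathcal I)\ge1$. Since $\mathbb Et_1\le1$,

$$\mathbb E(t_1|\mathcal I)=1. \tag{14}$$

Consequently, *conditioning a stationary stack on an event $\{a\le c\}$ of positive probability gives a stationary stack.* The thresholds keep their law, because the conditioned law is shift invariant and absolutely continuous with respect to an ergodic one.

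Now let the stack be admissible, with constant slope $a$. By (13) and (14), the expected time in $[0,t_1]$ during which $V_0\ge x$ is at most $1-x/a$. Therefore

$$\mathbb E\xi\le\mathbb E\int_0^{t_1}\omega(V_0)\,dt\le\int_0^a\omega'(x)\Big(1-\frac xa\Big)dx=\frac{\kappa a^p}{p+1}. \tag{15}$$

This proves (6). For constant $\xi$ the bound is attained by $V_n=a_0(t-n)_+$, $t_n=n$.

Conversely, suppose that $a_*=a_0$, and take a stack of slope $a=a_0$. Both inequalities in (15) are then equalities. The first shows that (S3) is an equality almost surely. The second, together with (13), shows that $v^+(x,t)=a$ for almost all $(x,t)$ with $V_0(t)<x<a$. Thus at almost every $t\in(0,t_1)$ no coverage lies strictly between $V_0(t)$ and $a$.

As $t\downarrow0$ we have $V_0\to0$, while $v_{-1}\to V_{-1}(0)$, which is positive by stationarity. Hence $V_{-1}(0)=a$, and by stationarity $V_0(t_1)=a$. Since $\dot V_0\le a$ and $\mathbb Et_1=1$, this forces $t_1=1$ and $V_0(t)=at$. So $\xi_0=\int_0^1\omega(at)\,dt$ is constant. The equality statement in Theorem 1(d) follows.

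### 3.3 Rigidity of the top

Mass conservation prevents the nucleation times from wandering like a random walk.

**Lemma 3.** *In a stationary stack, $(t_k-k)/\sqrt k\to0$ in probability.*

*Proof.* Put $Y_n=V_n/a$ and $\vartheta_n=v_n/a\le1$. For $b>0$, let $y(b,t)$ be the real value of $n$ at which the linear interpolation of $Y_n(t)$ equals $b$. For $Y_{n+1}<b<Y_n$, condition (S2) gives $0\le\partial_ty\le\vartheta_{n-1}/\vartheta_n$. This range of $b$ has length $\vartheta_n$.

Define $X_\ell(t)=\ell^{-1}\int_\ell^{2\ell}y(b,t)\,db$, and let $m$ be the highest layer with $Y_m\ge\ell$. Then

$$-1\le\dot X_\ell-1\le\frac1\ell\sum_{n\le m}(\vartheta_{n-1}-\vartheta_n)=\frac{1-\vartheta_m}{\ell}. \tag{16}$$

The sequence $X_\ell(t_k)-k$ is stationary, and $t_k/k\to1$ by (14). The ergodic theorem therefore gives $\mathbb E\int_0^{t_1}(\dot X_\ell-1)\,dt=0$. Since $\vartheta_m\to1$ as $\ell\to\infty$, (16) and dominated convergence imply
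$$\mathbb E\int_0^{t_1}|\dot X_\ell-1|\,dt\le\frac2\ell\,\mathbb E\int_0^{t_1}(1-\vartheta_m)\,dt=o(1/\ell).$$

Choose $\ell=\sqrt k$ and sum over $k$ layers. This gives $X_\ell(t_k)-X_\ell(0)=t_k+o(\sqrt k)$ in mean. On the other hand, $X_\ell(0)=-3\ell/2+o(\ell)$ almost surely, and $X_\ell(t_k)-k$ has the same law as $X_\ell(0)$. Hence the same difference equals $k+o(\sqrt k)$ in probability. ∎

### 3.4 A finite plateau

It remains to show that $a_*<\infty$ although the thresholds may be unbounded. We first construct a profile in which the top makes up for lost time. For $k\in\mathbb Z$ and $s\le1/2$, put
$$z=\tfrac32-s,\qquad g(s)=\tfrac18(z^{1/3}-1),\qquad y=(k+s-g(s))_+,$$
$$U_k(s)=H(y,z),\qquad H(y,z)=y+z^{1/3}-(y+\sqrt z)^{2/3}.$$

The function $H$ is convex in $y$, with $H(0,z)=0$ and $1/3\le H_y<1$. Thus $U_k$ is convex in $k$ with increments at most 1. Moreover $U_k(s)\le(k+s)_+$ and $U_0(1/2)\ge1/6$.

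Write $q=(1+y/\sqrt z)^{-1/3}$. Where $y>0$,
$$\dot U_k=H_y\big(1+\tfrac1{24}z^{-2/3}\big)-\tfrac13z^{-2/3}(1-q),$$
$$U_{k+1}-U_k\ge H_y+\tfrac19(y+1+\sqrt z)^{-4/3}\ge H_y+\tfrac1{24}z^{-2/3}q^4.$$
Since $q^4\ge8q-7$ on $(0,1]$, it follows that

$$0\le\dot U_k\le U_{k+1}-U_k. \tag{17}$$

Clearly $U_k\equiv0$ for $k<0$. We also have

$$U_k(s)=0\quad\text{for }k\ge0,\ s\le-k+k^{1/3}/32. \tag{18}$$

This is immediate for $k=0$. For $k\ge1$ it follows from $g(s)\ge g(-k/2)\ge k^{1/3}/32$. The last step uses $(1+k^{1/3}/4)^3\le25(k+4)/64\le(k+3)/2$.

Now take thresholds $\xi_n$, $n\in\mathbb Z$, and choose $\mu$ with $\mathbb Ee^{96\xi/\mu}\le4$. For random nucleation $\mu=128$ will do. Define the delays
$$d_n=\sup\sum_{i=1}^j\Big(\frac{\xi_{n_i-1}}\mu-\frac{(n_i-n_{i-1})^{1/3}}{32}\Big)\ge0,$$
where the supremum runs over $j\ge0$ and $n_0<\dots<n_j=n$.

Since $\sum_{k\ge1}e^{-3k^{1/3}}\le2/9$, summing over all chains gives $\mathbb Ee^{96d_n}\le\sum_j(8/9)^j<\infty$. By construction,
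$$d_n\ge d_{n-k}+\xi_{n-1}/\mu-k^{1/3}/32\qquad(k\ge1).$$
The times $t_n=n+d_n$ therefore satisfy $\mathbb E(t_1-t_0)=1$ and

$$t_{n+1}-t_n\ge\tfrac12+\xi_n/\mu,\qquad t_n-t_{n+k}\le-k+k^{1/3}/32. \tag{19}$$

Put
$$V_n(t)=c\,\sup_mU_{m-n}\big(\min(t-t_m,\tfrac12)\big)\le c\,(t-n)_+,$$
and move the origin of time to $t_0$. The coverages are at most $c$. Condition (S2) follows from (17), and (S1) from (18) and (19). Finally, $V_n\ge c/6$ from time $t_n+1/2$ on, so (19) gives (S3) when $\omega(c/6)=\mu$.

This is an admissible stationary stack, and hence $a_*\le6(\mu/\kappa)^{1/p}$. The proof of Theorem 1(d) is complete.

## 4 The continuum limit

We bound the surface width from above and the profile from below. The two bounds will leave no room between them.

### 4.1 An upper bound on the surface width

**Lemma 4.** *For initial states with $N(0)=o(t)$,*
$$\mathbb EW^2(t)\le W^2(0)+(1-\theta_*)t+o(t).$$

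*Proof.* Put $n=\lfloor t\rfloor$ and $n_0=N(0)$, so that $T_n\le n\le t$. For $\ell>0$ consider
$$Z_\ell=\sum_k\big(\min(S_k,\ell)-\ell\,\mathbf 1\{k\le0\}\big).$$
If $m$ is the highest layer with $S_m\ge\ell$, then (9) gives
$$\dot Z_\ell=S_m-\sum_{k>m}r_k\ge S_m-\Gamma.$$
Also $Z_\ell(T_n)\le\ell n$, while $S_k(0)\ge(1-k)_+$ implies $Z_\ell(0)\ge-\ell^2/2$. Hence
$$\int_0^t\Gamma\,ds\ge\int_0^{T_n}(S_m-\ell)\,ds-\ell(n-T_n)-\ell^2/2.$$

Fix $j\ge2$ and average over $\ell\in[j+1,2j+2]$. In this range $m\le N-j$, so $\theta_m\ge\theta_{N-j}$. Over an interval $(S_{m+1},S_m]$, the function $S_m-\ell$ integrates to $\theta_m^2/2$. Complete intervals of this kind cover a length at least $j-1$. Using (10) we obtain

$$W^2(t)-W^2(0)\le t-\frac{j-1}{j+1}\sum_{k=n_0}^{n-1}\int_{T_k}^{T_{k+1}}\theta_{k-j}\,ds+4(j+1)(n-T_n)+4(j+1)^2. \tag{20}$$

Choose $k$ uniformly from $\{n_0,\dots,n-1\}$ and view the mound from there:

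$$V_i(s)=S_{k+i}(T_k+s),\qquad t_i=T_{k+i}-T_k, \tag{21}$$

with thresholds $\xi_{k+i}$. Since $\mathbb E(t_{i+1}-t_i)\le(n+i)/(n-n_0)$, Lemma 2 applies. Every sequence $t\to\infty$ thus has a subsequence along which (21) converges to a stationary stack with $a\le1$.

In fact $a\ge\theta_*$ almost surely. Otherwise we could condition on $\{a\le c\}$ for some $c<\theta_*$. On this event $V_i(t_{i+1})=1$ is impossible, so the conditioned stack would be admissible, contrary to (12).

Fatou's lemma and (14) give $\liminf\mathbb ET_n/(n-n_0)\ge1$, so that $\mathbb E(n-T_n)=o(t)$. Fatou's lemma also shows that the expected sum in (20), divided by $t$, has lower limit at least $\mathbb E\int_0^{t_1}v_{-j}\,ds$. As $j\to\infty$ this increases to $\mathbb E(at_1)=\mathbb Ea\ge\theta_*$. Inserting these facts into (20) proves the lemma. ∎

### 4.2 A lower bound on the profile

**Lemma 5.** *Under the assumptions of Theorem 2, $(u(x,\tau)-u_L(x,\tau))_+\to0$ in probability for every $x$.*

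*Proof.* We bend a stationary stack so that it follows $u$, and apply Lemma 1. The bending is suspended whenever the top of the stack is in an atypical state.

*The macroscopic profile.* Convexity and (U2) give $-1\le u_x\le0$. Hence $u-(-x)_+$ decreases monotonically to zero in both directions, and $u$ is uniformly continuous on bounded time intervals.

Fix $\eta>0$, and choose $\tau_0\in(0,\tau)$ with $\sup_x|u(x,\tau_0)-u(x,0)|\le\eta/2$. For $\tau_0\le\sigma\le\tau$, define the level curve $\rho(\sigma)$ by
$$u(\rho(\sigma),\sigma)=\eta(1+\sigma).$$
By (U1), $\rho$ is continuously differentiable, and $-u_x\ge b$ on this curve for some $b>\theta_*$. Choose $\lambda<1$ with $\lambda b>\theta_*$, and put
$$G(y,\sigma)=\lambda\big[u(\rho(\sigma)-y,\sigma)-\eta(1+\sigma)\big],\qquad y\ge0.$$
This function is convex in $y$ and satisfies

$$G(0,\sigma)=0,\qquad\lambda b\le G_y\le\lambda,\qquad G_\sigma+\rho'G_y=\tfrac12G_{yy}-\lambda\eta. \tag{22}$$

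The region in question lies at a positive distance from the set $\{u=0\}$. Interior estimates for the bounded caloric function $u_x$ therefore show that $G_{yy}$ and $G_{yyy}$ are bounded. Let $C=1+\sup G_{yy}+\sup|\rho'|$ and $\varepsilon=\lambda\eta/2C$.

*Good times.* By (12) there is an admissible stationary stack of constant slope $a<\lambda b$. Write it as $aY_n(s)$, with $\vartheta_n=Y_n-Y_{n+1}\le1$. Fix an integer $J$, and call a time $s\in[t_k,t_{k+1})$ *good* if
$$\vartheta_{k-1}(s)\ge1/J\quad\text{and}\quad\vartheta_{k-J}(s)\ge1-\varepsilon.$$

On $[0,t_1]$ we have $\vartheta_{-1}\ge Y_{-1}/2>0$, and $\vartheta_{-J}\to1$ as $J\to\infty$. The expected amount $\beta_J$ of bad time in $[0,t_1]$ therefore tends to zero.

Define a slow clock by $\sigma(0)=\tau_0$ and $d\sigma/ds=\chi/L^2$. Here $\chi=1$ at good times until $\sigma$ reaches $\tau$, and $\chi=0$ otherwise.

*The barrier.* Let $\psi(0)=\psi'(0)=0$, with $\psi''=1$ on $[0,J]$ and $\psi''=0$ beyond. With $K=2CJ^2$, put
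$$\hat G(y,\sigma)=L\,G(y/L,\sigma)+K\psi(y)/L,\qquad t(s)=s-L\big[\rho(\sigma(s))-\rho(\tau_0)\big],$$

$$\hat V_n(t(s))=\hat G(Y_n(s),\sigma(s)). \tag{23}$$

For large $L$ the derivative $dt/ds=1-\chi\rho'/L$ is positive. Then $\hat V$ satisfies (S1) with the times $t(t_n)$, and its coverages are at most $\lambda+KJ/L\le1$.

Since $\hat G(y,\sigma)\ge\lambda by$, the integral in (S3) is at least $(1-C/L)(\lambda b/a)^p$ times that of the stationary stack. So (S3) holds for large $L$.

To check (S2), let $s\in(t_k,t_{k+1})$. For $n>k$ we have $\hat V_n=0$, and there is nothing to prove. For $n\le k$ write $y=Y_n$ and $\vartheta=\vartheta_{n-1}$. As $dY_n/ds\le\vartheta$, it suffices to show that

$$\hat G_y\vartheta+\frac\chi LG_\sigma\le\Big(1-\frac{\chi\rho'}L\Big)\big[\hat G(y+\vartheta,\sigma)-\hat G(y,\sigma)\big]. \tag{24}$$

For $\chi=0$ this is convexity. For $\chi=1$ we expand to second order in $\vartheta$, multiply by $L$ and use (22). This shows that (24) follows from
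$$\tfrac12(1-\vartheta^2)G_{yy}-\rho'(1-\vartheta)G_y\le\lambda\eta+\tfrac12K\vartheta^2\,\mathbf 1\{y+\vartheta\le J\}-O(1/L),$$
with an error that is uniform in $n$, $s$ and the realization. The left side is at most $C(1-\vartheta)$. There are two cases.

- If $n\le k-J+1$, then $1-\vartheta\le\varepsilon$, and the left side is at most $\lambda\eta/2$.
- If $n>k-J+1$, then $y+\vartheta\le J$ and $\vartheta\ge1/J$, so that $K\vartheta^2/2\ge C$.

Thus $\hat V$ is an admissible stack for all large $L$.

*Comparison.* We match layer $n$ of the barrier with layer $n_1+n$ of the mound, where $n_1=\lfloor L\rho(\tau_0)\rfloor$, and give matching layers the same threshold.

We have $Y_n(0)\le(-n)_+$, and for large $L$ the $\psi$ term is at most $(1/\lambda-1)$ times the first term of $\hat G$. So for $n<0$ and $x=\rho(\tau_0)+n/L$,
$$\hat V_n(0)/L\le u(x,\tau_0)-\eta\le u(x,0)-\eta/2.$$
The initial profiles converge uniformly, because they are Lipschitz and converge in $L^1$. Hence $\hat V_n(0)\le S_{n_1+n}(0)$ for all $n$ when $L$ is large. Also $n_1\le N(0)$, because $u(\rho(\tau_0),0)\ge\eta/2$. Lemma 1 gives
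$$\hat V_n(t)\le S_{n_1+n}(t)\quad\text{for all }n\text{ and }t.$$

*The final time.* Let $k=\lfloor L^2\tau+L(\rho(\tau)-\rho(\tau_0))\rfloor$. By Lemma 3, $t_k=k+o(L)$ in probability. By Markov's inequality, the bad time before $t_k$ is at most $\tau_0L^2/2$, except with probability $2\tau\beta_J/\tau_0+o(1)$. Outside events of this total probability, $\sigma(t_k)=\tau$ and $t(t_k)=L^2\tau+o(L)$.

For $x<\rho(\tau)$ put $j=\lfloor L(\rho(\tau)-x)\rfloor$. By stationarity, $Y_{k-j}(t_k)=j+o(L)$ in probability. The matching layer of the mound is $n_1+k-j=L^2\tau+Lx+O(1)$. Since $S_n(t)$ is 1-Lipschitz in both variables, (23) yields
$$u_L(x,\tau)\ge\lambda\big[u(x,\tau)-\eta(1+\tau)\big]-o(1).$$
For $x\ge\rho(\tau)$ this is trivial. Letting $L\to\infty$, then $J\to\infty$, then $\lambda\to1$ and finally $\eta\to0$ proves the lemma. ∎

### 4.3 Convergence

Fix $\tau$, and put $f_L=u_L-(-x)_+$ and $f=u-(-x)_+$. Both functions are nonnegative, and (8) gives

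$$2\int f_L\,dx=W^2(L^2\tau)/L^2. \tag{25}$$

The same identity at time 0 shows that $W^2(0)/L^2\to w^2$. Lemma 4 and (U2) then give
$$\mathbb E\int f_L\,dx\le\int f\,dx+o(1).$$
Lemma 5 and dominated convergence give $\mathbb E\int(f-f_L)_+\,dx\to0$. Together these imply $\mathbb E\int|f_L-f|\,dx\to0$.

The functions are uniformly Lipschitz, so $u_L\to u$ uniformly in probability. They are convex, so their derivatives converge at points where $u$ is differentiable. The derivatives $-\partial_xu_L$ are the coverages, and Theorem 2 is proved.

## 5 Growth on a flat substrate

### 5.1 Mounds

For $a_*\ge1$, Theorem 1(a) is Lemma 4. For $a_*<1$, put
$$u(x,\tau)=\sqrt\tau\int_{x/\sqrt\tau}^{s_*}\Phi(s)\,ds\quad(x<s_*\sqrt\tau),\qquad u=0\ \text{ otherwise}.$$
Equation (5) is the last condition in (7) for $\zeta=s_*\sqrt\tau$, and it also ensures that $u+x\to0$ as $x\to-\infty$. Thus $u$ is a solution with $u(x,0)=(-x)_+$ and $w=0$.

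Theorem 2, with $L=\sqrt t$ and $\tau=1$, now gives (4). Part (a) follows from (25). We also obtain $N(t)\ge t+(s_*-o(1))\sqrt t$ in probability.

It remains to exclude a thin spire above the plateau. By (10), $W^2(t')\le t$ for $t'\le t$. Chebyshev's inequality then gives $\theta_n(t')\le t/(n-t')^2$ for $n>t'$. Choose $A>1$ with $\omega(A^{-2})\le\mathbb E\xi/2$. We claim that, with probability tending to one,

$$N(t')-t'\le(A+2)\sqrt t\quad\text{for all }t'\le t. \tag{26}$$

Suppose that (26) fails at $t'$. Let $t''$ be the last earlier time at which $N(s)-s$ crossed $A\sqrt t$ from below. During $[t'',t']$ the top coverage is at most $A^{-2}$, and $j\ge\sqrt t+t'-t''$ new layers appear. So some $j\ge\sqrt t$ consecutive thresholds, starting below $t+A\sqrt t+2$, have a sum of at most $j\,\mathbb E\xi/2$. For a given run this has probability at most $e^{-cj}$, and a union bound proves the claim.

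Now fix $\varepsilon,\eta\in(0,1)$, and let $m=\lceil t+(s_*+\varepsilon)\sqrt t\rceil$. By Theorem 2, $\theta_m(t)\le\eta$ with probability tending to one. Coverages increase with time, so every layer $n$ with $m\le n<N(t)$ has then been on top for a time at least $\xi_n/\omega(\eta)$.

If $N(t)\ge m+\varepsilon\sqrt t$, the law of large numbers gives
$$t-T_m\ge\frac{\varepsilon\sqrt t\;\mathbb E\xi}{2\omega(\eta)}.$$
For small $\eta$ this contradicts (26) at $t'=T_m$. Theorem 1(b) follows.

### 5.2 Layer-by-layer growth

Whenever the top layer is completed, the process starts afresh from a flat surface. The completed layers thus form a renewal process, and by mass conservation the number of layers in a cycle equals its duration.

Suppose that the cycle length has infinite mean, including the possibility that a cycle never ends. Then the expected fraction of the first $n$ layers that are completed while on top tends to zero. Each layer of the stack (21) therefore satisfies (S3) with probability tending to one. Since (S3) is a closed condition, the limiting stationary stack is admissible. Its slope is at most 1, and so $a_*\le1$. This proves Theorem 1(c).

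### 5.3 The size of the plateau

For $\xi\equiv\ln2$ and $p=5/2$, Theorem 1(d) gives $a_*=\theta_c$, the value in (1). If $\theta_c<1$, our model then coincides with that of [1,2], because no step is ever blocked.

To see this, suppose that $\theta_{n-1}\ge\theta_c$ while layer $n$ is on top. Layer $n$ grows at the nondecreasing rate $\theta_{n-1}$. The integral in (3) is therefore at most $\theta_c^{-1}\int_0^{\theta_c}\omega=\ln2$ until $\theta_n$ reaches $\theta_c$. It is at least $b^{-1}\int_0^b\omega\ge\ln2$ by the time $\theta_n$ could catch up with $\theta_{n-1}=b$. So nucleation occurs at a coverage of at least $\theta_c$ and no later than a collision, and the assertion follows by induction. Theorem 1 thus proves the shape and the width found numerically in [1,2].

For random nucleation, the radius $R_*=R_0\sqrt{a_*}$ of the plateau is

$$R_*=\gamma\,(D'/F)^{1/5},\qquad 0.933<(7/\pi^2)^{1/5}<\gamma<4.7, \tag{27}$$

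where $\gamma$ is a universal constant. We have not tried to optimize the upper bound. The lower bound already excludes the value $0.868$ of the deterministic rule.

Mounds form when $R_0>R_*$, and the surface keeps returning to a flat state when $R_0<R_*$. Within this model, this is the sharp form of the criterion of Tersoff, Denier van der Gon and Tromp [7], which compares the critical island size with the island spacing.

Finally, suppose that a measured mound shape is fitted to (4) and its plateau radius is converted into $D'$ by means of (1). By (27), the result is too large by a factor greater than $1/\ln2\approx1.44$. For a given attempt frequency, the step edge barrier is then underestimated by more than $k_BT\ln(1/\ln2)$. At the temperature of 440 K used in the Pt(111) experiments [6], this exceeds 0.013 eV.
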